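\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{mainCorollary}[mainTheorem]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\uDT}{\widehat{\mathsf{DT}}}
\newcommand{\uZ}{\widehat{Z}}

\begin{document}

\title[The banana 3-fold in all multiples of the section]{Donaldson-Thomas theory of the banana 3-fold in all multiples of the section class}
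\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leigh computed the unweighted Donaldson-Thomas invariants of the banana threefold in the classes $b\sigma+d_1C_1+d_2C_2+d_3C_3$ for which $(b,d_1)=(1,0)$ or $d_1,d_2\leq1$. We allow $b$, $d_2$ and $d_3$ to be arbitrary at the same time. For $d_1=0$ we give a closed formula for the partition function, and for $d_1=1$ we give one for all connected invariants with $b\geq2$. In both cases the Behrend-weighted invariants agree with the unweighted ones up to the expected sign. For every $d_1$ we express all weighted invariants explicitly in terms of those with $b\leq d_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weighted and Unweighted Invariants}
Let $Y$ be a smooth projective Calabi-Yau threefold over $\C$, and let $\Hilb^{\beta,n}(Y)$ parametrise subschemes $Z$ of dimension at most one with $[Z]=\beta$ and $\chi(\O_Z)=n$. The Donaldson-Thomas invariant and its unweighted version are
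\[
\DT_{\beta,n}(Y)=e\big(\Hilb^{\beta,n}(Y),\nu\big),\qquad \uDT_{\beta,n}(Y)=e\big(\Hilb^{\beta,n}(Y)\big),
\]
where $\nu$ is the Behrend function \cite{Beh}. The first is deformation invariant, and the second can be computed by cutting the Hilbert scheme into pieces. We will use both properties, passing from one invariant to the other several times.

\subsection{Results for the Banana Threefold}\label{results}
Let $\pi:S\to\P^1$ be a rational elliptic surface with twelve nodal fibres, zero section $\zeta$ and fibre class $F$. The banana threefold is
\[
X=\mathrm{Bl}_\Delta(S\times_{\P^1}S),
\]
with projections $\pr_1,\pr_2:X\to S$. The surface $S_1=\pr_2^{-1}(\zeta)$ is the image of a section $\iota:S\to X$ of $\pr_1$, and we put $\sigma=\iota_*\zeta$. The classes of curves in the fibres of $X\to\P^1$ are spanned by the banana curves $C_1,C_2,C_3$. Here $C_3$ is exceptional, $\pr_{2*}C_1=F$ and $\iota_*F=C_2+C_3$. Let $\Gamma$ be the rank four lattice of classes
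\[
b\sigma+(d_1,d_2,d_3):=b\sigma+d_1C_1+d_2C_2+d_3C_3,
\]
which we record by the monomials $Q_\sigma^bQ_1^{d_1}Q_2^{d_2}Q_3^{d_3}$.

Bryan \cite{Bryan} computed both theories for $b=0$. Put $M(p,Q)=\prod_{m>0}(1-p^mQ)^{-m}$, $M(p)=M(p,1)$ and $q=Q_2Q_3$. The coefficients of $Q_1^0$ and $Q_1^1$ in the unweighted form of his product are
\[
\uZ_{(0,\bullet,\bullet)}=M(p)^{24}\prod_{m>0}\frac{M(p,q^m)^{24}}{(1-q^m)^{12}M(p,-q^m/Q_2)^{12}M(p,-q^m/Q_3)^{12}}
\]
and $\uZ_{(1,\bullet,\bullet)}=\Phi\cdot\uZ_{(0,\bullet,\bullet)}$, where
\[
\Phi=\frac{12p}{(1-p)^2}\prod_{m>0}\prod_{\epsilon=\pm1}\frac{(1+p^\epsilon q^m/Q_2)(1+p^\epsilon q^m/Q_3)}{(1-p^\epsilon q^m)^2}.
\]
Leigh \cite{Leigh} computed the unweighted invariants for $(b,d_1)=(1,0)$ and for $d_1,d_2\leq1$. He suggested that changing the signs of $p$ and of the curve variables should turn them into the weighted ones. We call this the \emph{sign rule}; it holds for $b=0$ by \cite{Bryan}. Recently Pietromonaco \cite{Piet} found the genus zero Gromov-Witten potential for $b=1$. None of these ranges contains a non-zero Gopakumar-Vafa invariant with $b\geq2$.

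We keep track of all classes on $S_1$. For $d\geq0$ define
\[
\uZ_d=\sum_{\gamma\in H_2(S,\Z)}\ \sum_{r,n\in\Z}\uDT_{\iota_*\gamma+dC_1+rC_3,\,n}(X)\,x^\gamma Q_3^rp^n,
\]
and define $Z_d$ in the same way from $\DT$. The \emph{degree} of $x^\gamma$ is $\gamma\cdot F$, and $f^{(b)}$ is the degree $b$ part of a series $f$. We identify $x^\zeta=Q_\sigma$ and $x^F=q$, and we write $[f]_\Gamma$ for the sum of the terms of $f$ with $\gamma\in\Z\zeta+\Z F$. The rank four partition function is then $\sum_dQ_1^d[\uZ_d]_\Gamma$. Let $f\mapsto f^*$ be the substitution
\[
p\mapsto-p,\qquad Q_3\mapsto-Q_3,\qquad x^\gamma\mapsto(-1)^{\gamma\cdot F}x^\gamma.
\]
In this notation the sign rule reads $\uZ_d=(-1)^dZ_d^*$.

Our formulas are written on a special rational elliptic surface. Fix an elliptic curve $E$, and let $S_0$ be the minimal resolution of $(E\times\P^1)/\pm$, where $-1$ acts by $(z,s)\mapsto(-z,-s)$. The ruling $S_0\to E/\pm$ has fibre class $h$, two sections $D_0,D_\infty$ given by $s=0,\infty$, and four singular fibres
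\[
A_i+2\zeta_i+B_i,\qquad i=1,\ldots,4.
\]
For each $i$ the curves $D_0,A_i,\zeta_i,B_i,D_\infty$ form a chain with self-intersections $-2$, $-2$, $-1$, $-2$, $-2$. The classes $D_0,h,A_i,\zeta_i$ are a basis of $H_2(S_0,\Z)$, and
\[
B_i=h-A_i-2\zeta_i,\qquad D_\infty=D_0-2h+\sum_i(A_i+\zeta_i).
\]
We identify $H_2(S,\Z)$ with $H_2(S_0,\Z)$ by a deformation (see section \ref{notation}) under which
\[
\zeta=\zeta_1,\qquad F=2D_0+A_1+A_2+A_3+A_4.
\]

\begin{definition}\label{defE}
For a partition $\lambda$ put $c(\lambda)=\sum_{i\geq1}\sum_{j=1}^{\lambda_i}(j-i)$ and $p^{-\lambda-\rho}=(p^{\,i-\frac12-\lambda_i})_{i\geq1}$. With $s_\lambda$ the Schur function, let
\[
\W_{\lambda\mu}=s_\lambda(p^{-\rho})\,s_\mu(p^{-\lambda-\rho})=\W_{\mu\lambda}.
\]
For partitions $\alpha,\delta$ define
\begin{align*}
\mathsf G_{\alpha\delta}&=\sum_\lambda x^{|\lambda|h}\,\W_{\alpha\lambda}\W_{\lambda\delta},\\
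\mathsf H^i_{\alpha\delta}&=\sum_{\lambda,\mu,\kappa}x^{|\lambda|A_i+|\mu|\zeta_i+|\kappa|B_i}\,p^{2c(\lambda)+c(\mu)+2c(\kappa)}\,\W_{\alpha\lambda}\W_{\lambda\mu}\W_{\mu\kappa}\W_{\kappa\delta},\\
w_{\alpha\delta}&=(1-p)\sum_{j\geq1}p^{j-1}\big(p^{-\alpha^t_j}+x^hp^{-\delta_j}\big).
\end{align*}
Finally, for $k\geq0$, set
\[
\widetilde\E_k=\sum_{\alpha,\delta}x^{|\alpha|D_0+|\delta|D_\infty}\,p^{2c(\alpha)+2c(\delta)}\,
\frac{\mathsf H^1_{\alpha\delta}\mathsf H^2_{\alpha\delta}\mathsf H^3_{\alpha\delta}\mathsf H^4_{\alpha\delta}}{(\mathsf G_{\alpha\delta})^2}\,(w_{\alpha\delta})^k,
\qquad \E_k=\frac{\widetilde\E_k}{\widetilde\E_k^{(0)}}.
\]
\end{definition}

The coefficient of each $x^\gamma$ in $\E_k$ is a rational function of $p$, given by a finite sum over partitions. Our first theorem extends the first main theorem of \cite{Leigh} from $b=1$ to every $b$, and to the weighted invariants.

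\begin{mainTheorem}\label{thmA}
We have $\uZ_0=Z_0^*=\uZ_{(0,\bullet,\bullet)}\,\E_0$. In particular the sign rule holds for $d_1=0$, and
\[
\sum_{b,d_2,d_3,n}\uDT_{b\sigma+(0,d_2,d_3),n}(X)\,Q_\sigma^bQ_2^{d_2}Q_3^{d_3}p^n=\uZ_{(0,\bullet,\bullet)}\,[\E_0]_\Gamma.
\]
\end{mainTheorem}

\begin{mainTheorem}\label{thmB}
The unweighted series with $d_1=1$ satisfies
\[
\uZ_1=\uZ_{(1,\bullet,\bullet)}\,\E_1+\Big(\uZ_1^{(1)}-\uZ_{(1,\bullet,\bullet)}\,\E_1^{(1)}\Big)\,\E_0.
\]
\end{mainTheorem}

The \emph{connected} invariants with $d_1=1$, from which the Gopakumar-Vafa invariants are read off, are the coefficients of $Q_1$ in $\log\sum_dQ_1^d\uZ_d$. Their generating series is $\uZ_1/\uZ_0$, and there the unevaluated term $\uZ_1^{(1)}$ affects degree one only.

\begin{mainCorollary}\label{corC}
For every $b\geq2$ the connected invariants with $d_1=1$ obey the sign rule and are given by
\[
\Big(\frac{\uZ_1}{\uZ_0}\Big)^{(b)}=-\Big(\frac{Z_1^*}{Z_0^*}\Big)^{(b)}=\Phi\cdot\Big(\frac{\E_1}{\E_0}\Big)^{(b)}.
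\]
\end{mainCorollary}

The sign rule is false for $b=d_1=1$, as we explain in section \ref{failure}. For the weighted invariants, theorem \ref{thmB} has an analogue for every $d_1$.

\begin{mainTheorem}\label{thmD}
For every $d\geq0$ we have $Z_d^*=\sum_{j=0}^dc_j\,\E_{d-j}$, where $c_j$ is homogeneous of degree $j$ and is given recursively by
\[
c_j=(Z_d^*)^{(j)}-\sum_{i<j}c_i\,\E_{d-i}^{(j-i)}.
\]
In particular $Z_d$ is determined by its terms of degree $b\leq d$.
\end{mainTheorem}

\begin{remark}
The series $\E_0$ is the partition function of the local rational elliptic surface, or E-string, for which several formulas have been derived in physics \cite{KKLPV,KW}. Gluing vertex amplitudes over the base of a ruling is an idea of Diaconescu, Florea and Saulina \cite{DFS}. The shape of $\widetilde\E_0$ is that of the gluing prescription of Hayashi and Ohmori \cite{HO} and of the affine $D_4$ quiver in \cite{KW}. The insertion $w^k$ is a Wilson loop, which is realised in \cite{KKK} by curves transverse to the surface. Huang, Katz, Klemm and Wang \cite{HKKW} proposed that partition functions of compact threefolds are linear combinations of Wilson loops, and theorem \ref{thmD} proves an unrefined statement of this kind for $X$. That the same series govern the unweighted invariants does not follow from deformation invariance alone, and most of the work below goes into proving it.
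\end{remark}

\subsection{Notation}\label{notation}
Contracting $\zeta\subset S$ or $\zeta_1\subset S_0$ gives a weak del Pezzo surface of degree one. So both surfaces are iterated blow-ups of $\P^2$ in nine points with this curve blown up last. Such blow-ups form a connected smooth family, which gives our identification of lattices. By Riemann-Roch, a class which is effective on $S$ is effective on $S_0$.

Let $R$ be the ring of formal sums $\sum a_\gamma x^\gamma$ over the effective classes of $S_0$, with $a_\gamma\in\mathbb Q(\!(p)\!)$. Let $R_j\subset R$ consist of the series which are homogeneous of degree $j$. A series is a unit exactly when $a_0\neq0$. When an extra variable $v$ is present, such as $Q_3$, we extend scalars to $\mathbb Q(\!(p)\!)(\!(v)\!)$. We write $\int_Uf\,de$ for the weighted Euler characteristic $e(U,f)$, taken coefficient by coefficient. The total space of a line bundle is denoted by the same letter as the bundle.

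\subsection{Future}
We do not obtain the whole rank four partition function. In the weighted theory, what remains is the range $1\leq b\leq d_1$. In the unweighted theory we do not evaluate $\uZ_1^{(1)}$, and we do not know whether theorem \ref{thmD} has an analogue for $d\geq2$.

\section{Overview of the Computation}

\subsection{Outline of the Method}
The method of \cite{BK,Leigh} begins by listing all $1$-cycles. For $b\geq2$ these include arbitrary curves on $S_1$, so we proceed differently.
\begin{enumerate}[label={\arabic*)}]
\item We split off the part of a subscheme which is supported on $S_1$ (section \ref{cycles}).
\item We compute the Behrend function at the fixed points of an action which scales the volume form with weight one. This converts Euler characteristics into virtual counts (section \ref{weightone}).
\item We show that the virtual counts of Calabi-Yau threefolds containing a rational elliptic surface lie in universal modules $\M_d\subset R$ (section \ref{degeneration}).
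\item We find generators of $\M_d$ from threefolds containing $S_0$ (section \ref{generators}).
\item We place the unweighted series in $\M_0$ and $\M_1$. For $\M_1$ this uses one auxiliary projective threefold for each fibre of $\pi$ (section \ref{classone}).
\end{enumerate}

\subsection{Review of Known Results}\label{review}
We use the following facts.
\begin{enumerate}[label={\alph*)}]
\item If $N$ is proper and has a symmetric obstruction theory, then $\deg[N]^{\mathrm{vir}}=e(N,\nu)$. The function $\nu$ is multiplicative on products. It is \'etale local, so by Artin approximation it depends only on the completed local ring. If $N$ is the critical locus of $f$ on a smooth variety $U$, then $\nu(z)=(-1)^{\dim U}(1-e(\mathrm{MF}_z))$, where $\mathrm{MF}_z$ is the Milnor fibre \cite{Beh}.
\item If $\C^*$ acts on $N$ preserving a symmetric obstruction theory and its pairing, then $\nu_N(z)=(-1)^{m}\nu_{N^{\C^*}}(z)$ at a fixed point $z$, where $m=\dim T_zN-\dim T_zN^{\C^*}$ \cite{LQ}.
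\item At a critical point of a non-constant holomorphic function, isolated or not, the Lefschetz number of the Milnor monodromy is zero \cite{AC}.
\item For a projective Calabi-Yau threefold $Y$ with $H^1(\O_Y)=0$, the Donaldson-Thomas series is $M(-p)^{e(Y)}$ times the stable pairs series \cite{Bri}. For Euler characteristics the same holds with $M(p)^{e(Y)}$, separately for each underlying Cohen-Macaulay curve and hence on any smooth quasi-projective threefold \cite{ST}.
\end{enumerate}

\section{Curves Near the Surface $S_1$}\label{cycles}

\subsection{The Formal Neighbourhood}\label{formal}
For $t\in\P^1$ let $J_t$ be the smooth locus of $\pi^{-1}(t)$, and let $n_t$ be the node if there is one. The $J_t$ form a group scheme over $\P^1$ which acts on $S$ and has Lie algebra $L=\O_{\P^1}(-1)$. The logarithm identifies the completion of $S$ along $\zeta$ with the completion $\widehat L$ of $L$ along its zero section. Since $K_S=\pi^*L$, the completion of $X$ along $S_1$ is
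\[
\widehat K_S=S\times_{\P^1}\widehat L.
\]
Let $C\subset\widehat K_S$ be a smooth formal curve meeting $S$ transversally in one point. Define
\[
\varphi(C)=\sum_{\gamma,n}e\big(\mathrm{Quot}^{\gamma,n}(I_C)\big)\,x^\gamma p^n,
\]
where the Quot scheme parametrises quotients of $I_C$ of dimension at most one, class $\gamma$ and Euler characteristic $n$ which are set-theoretically supported on $S$. When $C$ is the fibre over $y\in S$ we write $\varphi(y)$, and we put
\[
\overline\varphi_t=\int_{y\in J_t}\varphi(y)\,de.
\]

\begin{lemma}\label{straighten}
Let $C$ be the graph of a map $\phi:\widehat L_t\to\pi^{-1}(t)$, and let $y=\phi(0)$.
\begin{enumerate}[label={\arabic*)}]
\item If $y\in J_t$, then $\varphi(C)=\varphi(y)$.
\item If $y=n_t$, then $\varphi(gC)=\varphi(C)$ for all $g\in J_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every power series $\sum_{k\geq1}a_ks^k:\widehat L_t\to\widehat L_t$ extends to a map $\widehat L\to\widehat L$ over $\P^1$, because $L^{1-k}=\O(k-1)$ is globally generated. The extension is invertible if $a_1\neq0$.

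In case 1), $\phi-y$ is such a series. Translating the factor $S$ by its extension gives an automorphism of $\widehat K_S$ which is the identity on $S$ and carries the fibre over $y$ to $C$.

In case 2) we may assume that $\phi$ is not constant. It factors through one branch of the node, on which $g$ acts by a scalar $g'$. The equation $\phi\circ\psi=g'\phi$ has an invertible power series solution $\psi$. Extending $\psi$ to $\widehat L$ gives an automorphism of $\widehat K_S$ which is the identity on $S$ and carries $gC$ to $C$.
\end{proof}

\subsection{Splitting Off the Surface}
Let $Z$ be a subscheme counted by $\uZ_d$, with $d\leq1$. Its cycle pushes forward under $\pr_2$ to a divisor in $|b\zeta+dF|$. Every such divisor is $b\zeta$ plus $d$ fibres, because $\zeta\cdot(b\zeta+dF)<0$ for $b>d$ and $\pi_*\O_S(\zeta)=\O_{\P^1}$.

For $d=0$, it follows that $Z$ is the disjoint union of a subscheme supported on $S_1$ and one supported on fibres of $\pr_2$ away from $S_1$.

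For $d=1$, the subscheme $Z$ contains exactly one integral curve $C$ which $\pr_2$ maps onto a fibre $\pi^{-1}(t)$. This curve has multiplicity one and maps birationally. So it is a section of $\pr_2$ over $J_t$, and near $S_1$ it is a graph as in lemma \ref{straighten}. Let $\uZ_{1,t}$ be the contribution to $\uZ_1$ from a given $t$, so that $\uZ_1=\int_{\P^1}\uZ_{1,t}\,de$.

\begin{lemma}\label{split}
There are series $r_t,r'_t$ of degree zero with
\[
\uZ_{1,t}=r_t\,\overline\varphi_t+r'_t\,\varphi(n_t),
\]
where the second term is omitted if $\pi^{-1}(t)$ is smooth.
\end{lemma}
\begin{proof}
The sheaf $I_C/I_Z$ is the direct sum of a sheaf supported on $S_1$ and a sheaf supported on fibres of $\pr_2$ away from $S_1$. The two quotients of $I_C$ can be chosen independently. Hence
\[
\uZ_{1,t}=\int_C\varphi(C)\,r(C)\,de,
\]
where $r(C)$ is the generating series for the second quotient, multiplied by the monomial recording $[C]$ and $\chi(\O_C)$. It has degree zero.

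An element $g\in J_t$ extends to a formal section of $\pi$. Translation of the first factor by this section preserves the branches at the node, so it lifts to the completion of $X$ along the fibre over $t$. It commutes with $\pr_2$, and it preserves curve classes because $J_t$ is connected. Thus $r(gC)=r(C)$.

Let $y$ be the point where $C$ meets $S_1$. The curves with $y\in J_t$ form the product of $J_t$ with the set of curves through the origin. By lemma \ref{straighten}, they contribute a degree zero multiple of $\overline\varphi_t$. On the curves with $y=n_t$ and $\pr_1(C)$ not a point, the group $J_t\cong\C^*$ acts without fixed points and preserves the integrand, so they contribute zero. The only remaining curve is $C_1$, for which $\varphi(C_1)=\varphi(n_t)$.
\end{proof}

\section{Techniques for Comparing Curve Counts}

\subsection{Actions of Weight One}\label{weightone}
The use of A'Campo's theorem in the next lemma follows Maulik and Thomas \cite{MT}. We give the proof in the generality that we need.

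\begin{lemma}\label{sign}
Let $\C^*$ act on a smooth quasi-projective threefold $Y$, scaling a nowhere vanishing $3$-form with weight $\pm1$. Let $N$ be a Hilbert scheme or stable pairs space of proper curves in $Y$. If $z\in N$ is a fixed point with Euler characteristic $n$ and cycle $\sum m_CC$, then
\[
\nu(z)=(-1)^{n+\sum m_C\epsilon_C},
\]
where $\epsilon_C\in\Z/2$ depends only on the equivariant formal neighbourhood of $C$. If $C$ lies on a smooth projective surface $\Sigma$ which is fixed pointwise, then $\epsilon_C=C\cdot K_\Sigma$.
\end{lemma}
\begin{proof}
We first show that $\nu(z)=(-1)^{\dim T_zN}$. Embed a neighbourhood of $z$ equivariantly in a smooth variety $U$ with $T_zU=T_zN$, and let $I$ be its ideal. The obstruction theory of $N$ is equivariant and symmetric, with a pairing of weight $\pm1$. As in \cite[\S2]{BF}, it gives a homogeneous surjection $T_U|_N\to I/I^2$. A homogeneous lift $T_U\to I$ is a $1$-form $\omega$ whose coefficients generate $I$ near $z$, and symmetry gives $d\omega\in I\,\Omega^2_U$. Here $\omega$ has the weight of the pairing, which we may take to be $1$ after inverting the action.

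Let $\xi$ be the vector field of the action and put $f=\iota_\xi\omega$. Cartan's formula gives $\omega=df+\iota_\xi d\omega$. The last term has coefficients in $\mathfrak m_zI$, since $\xi$ vanishes at $z$. By Nakayama's lemma, $N$ is the critical locus of $f$ near $z$. If $f=0$ then $N$ is smooth at $z$ and the claim is clear. Otherwise $f$ has weight one, so the action of the unit circle trivialises the Milnor fibration and the monodromy is the identity. By \ref{review}(c) we get $e(\mathrm{MF}_z)=0$, and \ref{review}(a) proves the claim.

It remains to find the parity of $\dim T_zN$. Normalise the weights so that Serre duality pairs weight $m$ in $\Ext^i(\F,\F')$ with weight $1-m$ in $\Ext^{3-i}(\F',\F)$. Let $\chi^+(\F,\F')$ be the Euler characteristic of the part of $\Ext^\bullet(\F,\F')$ of weight at least $1$. Duality gives
\begin{equation}\label{chiplus}
\chi^+(\F,\F')-\chi^+(\F',\F)=\chi(\F,\F').
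\end{equation}
Let $\mathbb I$ be the ideal sheaf or complex given by $z$, with class $\O_Y-\F$. Its traceless groups $\Ext^i(\mathbb I,\mathbb I)_0$ vanish for $i\neq1,2$. The part of $T_zN=\Ext^1_0$ of weight at most $0$ is dual to the part of $\Ext^2_0$ of weight at least $1$. So modulo $2$ we have
\[
\dim T_zN\equiv\chi^+(\O_Y,\F)+\chi^+(\F,\O_Y)+\chi^+(\F,\F)\equiv n+\chi^+(\F,\F).
\]
The Euler pairing vanishes on properly supported sheaves of dimension at most one. By (\ref{chiplus}), the function $\epsilon(\F)=\chi^+(\F,\F)\bmod 2$ is therefore additive on the equivariant Grothendieck group of such sheaves. It is also unchanged by twisting with a character. The group is generated by twists of the structure sheaves of fixed points and of invariant integral curves. For a point, duality shows that exactly four of the eight weights of $\Ext^\bullet$ are positive, so $\epsilon=0$. This proves the formula with $\epsilon_C=\epsilon(\O_C)$.

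Finally let $C\subset\Sigma$. The two weight spaces of $R\mathrm{Hom}_Y(\O_C,\O_C)$ are $R\mathrm{Hom}_\Sigma(\O_C,\O_C)$ and its shifted dual. Hence $\epsilon_C\equiv C^2\equiv C\cdot K_\Sigma$.
\end{proof}

\subsection{Degeneration to the Normal Cone}\label{degeneration}
Let $\Sigma$ be $S$ or $S_0$. Let $\P_\Sigma=K_\Sigma\cup\Sigma_\infty$ be the projective completion of $K_\Sigma$, and let $\ell$ be the class of its fibres. We regard $\gamma\in H_2(\Sigma,\Z)$ as a class on the zero section.

Since $-K_{\P_\Sigma}=2\Sigma_\infty$, the space of stable pairs on $\P_\Sigma$ relative to $\Sigma_\infty$ in class $k\ell+\gamma$ has virtual dimension $2k$. This is the dimension of the irreducible variety $\Hilb^k(\Sigma_\infty)$. So the boundary map pushes its virtual class forward to $N_{k,\gamma,n}[\Hilb^k(\Sigma_\infty)]$ for some number $N_{k,\gamma,n}$. For dimension reasons the same is true in equivariant Chow groups. By deformation invariance the series
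\[
\mathcal Z_k=\sum_{\gamma,n}N_{k,\gamma,n}\,x^\gamma p^{n-k}\in R
\]
is the same for $S$ and $S_0$. Define
\[
\M_d=\sum_{k=0}^dR_{d-k}\,\mathcal Z_k^*\subset R.
\]

Now let $Y$ be a smooth threefold with a nowhere vanishing $3$-form, containing $\Sigma$ and equipped with a morphism $Y\to\Sigma$ which is the identity on $\Sigma$. Write $\gamma(\beta)$ for the image in $\Sigma$ of a class $\beta$. The integer
\[
d(\beta)=\beta\cdot\Sigma+\gamma(\beta)\cdot F
\]
is constant on cosets of $H_2(\Sigma,\Z)$, because the normal bundle of $\Sigma$ is $K_\Sigma=-F$. Let $P_n(Y,\beta)$ be the moduli space of stable pairs.

\begin{lemma}\label{module}
Suppose that $Y$ is projective, or that $Y$ is quasi-projective with a $\C^*$-action which preserves $\Sigma$ and the $3$-form and whose invariant proper curves all lie in one proper subscheme. Let $\mathcal B$ be a coset of $H_2(\Sigma,\Z)$ on which $d(\beta)=d\geq0$. Then
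\[
\Big(\sum_{\beta\in\mathcal B}\sum_ne\big(P_n(Y,\beta),\nu\big)\,x^{\gamma(\beta)}p^n\Big)^*\in\M_d.
\]
\end{lemma}
\begin{proof}
In the projective case the coefficients are the stable pair invariants. Apply the degeneration formula \cite{LW}, \cite[\S3.9]{MPT} to $Y\rightsquigarrow Y\cup_{\Sigma=\Sigma_\infty}\P_\Sigma$. It is a sum over splittings $\beta=\beta'+\gamma$, with contact order $k=\beta'\cdot\Sigma\geq0$. The two virtual classes are glued along the diagonal of $\Hilb^k(\Sigma)$. The one from $\P_\Sigma$ is a multiple of the fundamental class, so the series before applying $*$ equals
\[
\sum_{\beta'\in\mathcal B}\sum_{n'}\deg[P_{n'}(Y/\Sigma,\beta')]^{\mathrm{vir}}\,x^{\gamma(\beta')}p^{n'}\,\mathcal Z_{\beta'\cdot\Sigma}.
\]
The class $\gamma(\beta')$ is effective of degree $d-k$. Hence $k\leq d$, and the coefficient of $\mathcal Z_k$ lies in $R_{d-k}$.

In the second case the fixed loci of all the moduli spaces in the degeneration are proper. They are therefore unions of components of the fixed loci for an equivariant compactification of $Y$, and the same formula holds for the residue invariants defined by virtual localisation \cite{GP}. It remains to identify the residue invariant of $P=P_n(Y,\beta)$ with $e(P,\nu)$. The fixed locus inherits a symmetric obstruction theory. The moving parts of the tangent and obstruction spaces are dual, so the virtual normal bundle has Euler class $(-1)^m$, with $m$ as in \ref{review}(b). By \ref{review}(a) and (b) the residue is $e(P^{\C^*},\nu_P)=e(P,\nu)$.
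\end{proof}

\subsection{The Topological Vertex on a Local Surface}\label{vertex}
Let $C\cong\P^1$ be a torus invariant curve of self-intersection $m$ on a surface $\Sigma$. Let $\xi$ be a local equation of $\Sigma$ in $K_\Sigma$, and let $\eta$ be a local equation of $C$ in $\Sigma$. For a partition $\lambda$, the thickened curve $\lambda C$ has ideal $(\eta^{\lambda_1},\xi\eta^{\lambda_2},\xi^2\eta^{\lambda_3},\ldots)$. With $\|\lambda\|^2=\sum\lambda_i^2$, we have
\begin{equation}\label{edge}
\chi(\O_{\lambda C})=\sum_{i\geq0}\sum_{j=0}^{\lambda_{i+1}-1}\big(1+(m+2)i-mj\big)=\|\lambda^t\|^2-m\,c(\lambda).
\end{equation}
The Euler characteristic of a monomial curve in a toric threefold is the sum of such edge terms and of the renormalised volumes at the vertices \cite{MNOP}. Consider a vertex where the two legs on the surface are thickened by $\alpha$ and $\lambda$ in the above convention, and the third leg by $\mu\in\{\emptyset,\square\}$. By \cite[(3.18)]{ORV}, the generating series for the renormalised volume is
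\begin{equation}\label{orv}
M(p)\,p^{-\frac12(\|\alpha^t\|^2+\|\lambda^t\|^2+|\mu|)}\,s_\alpha(p^{-\rho})\sum_\tau s_{\lambda/\tau}(p^{-\alpha-\rho})\,s_{\mu/\tau}(p^{-\alpha^t-\rho}).
\end{equation}
This is $\mathsf V_{\lambda^t\mu\alpha}$ in the notation of \cite{Leigh}. For $\mu=\emptyset$ it equals $M(p)p^{-\frac12(\|\alpha^t\|^2+\|\lambda^t\|^2)}\W_{\alpha\lambda}$. So after absorbing the powers of $p$ from its two vertices, a compact edge $\lambda C$ has weight $x^{|\lambda|C}p^{-m\,c(\lambda)}$.

\section{Calculating the Partition Functions}

\subsection{Generators for the Modules $\M_d$}\label{generators}
Choose distinct points $y_1,\ldots,y_k\in D_0$ on smooth fibres of the ruling. Blow up the $k$ points of $\Sigma_\infty\subset\P_{S_0}$ which lie over them, and remove the strict transform of $\Sigma_\infty$. Call the result $Y_k$. It is the union of $K_{S_0}$ and affine planes $\mathcal E_1,\ldots,\mathcal E_k$, and the fibre over $y_j$ is completed to a curve $L_j\cong\P^1$.

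The $3$-form of $K_{S_0}$ has a double pole along $\Sigma_\infty$, so it extends to a nowhere vanishing form on $Y_k$. Two commuting copies of $\C^*$ act on $Y_k$. The first, $T_1$, scales the coordinate $s$ on $S_0$ and preserves the form. The second, $T_2$, scales the fibres of $K_{S_0}$ and acts on the form with weight one.

\begin{lemma}\label{invariantcurves}
Every proper integral curve $C\subset Y_k$ which is invariant under $T_1$ or under $T_2$ lies in $S_0\cup L_1\cup\dots\cup L_k$.
\end{lemma}
\begin{proof}
Suppose not. Then $C$ maps onto a curve $C'\subset S_0$, with some degree $m>0$. This already excludes $T_2$-invariance. So $C'$ is $T_1$-invariant, and it is $D_0$, $D_\infty$ or a component of a fibre of the ruling.

On each of $D_0,D_\infty,A_i,B_i$ the bundle $K_{S_0}$ is trivial with non-zero $T_1$-weight. Over $D_0$ and $D_\infty$ the orbits outside the zero section are therefore vertical, which is impossible for $C$. Over $A_i$ and $B_i$ the fibre coordinate is constant on $C$, so invariance forces it to vanish.

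In the remaining cases use the linear equivalence $S_0\sim K_{S_0}+\sum\mathcal E_j$ on $Y_k$, where $K_{S_0}$ now denotes the pulled back divisor class. The pullback of $D_0$ contains every $\mathcal E_j$, so $C\cdot\sum\mathcal E_j\leq m\,C'\cdot D_0$. Thus
\[
0\leq C\cdot S_0\leq m\,C'\cdot(K_{S_0}+D_0).
\]
The right side is $-m$ both for $C'=\zeta_i$ and for a smooth fibre, which is a contradiction.
\end{proof}

\begin{lemma}\label{count}
Up to a non-zero factor in $\mathbb Q(\!(p)\!)$ we have
\[
\sum_{\gamma,n}e\big(\Hilb^{\gamma+L_1+\dots+L_k,\,n}(Y_k)\big)\,x^\gamma p^n=\widetilde\E_k.
\]
\end{lemma}
\begin{proof}
Let $\varpi:Y_k\to E/\pm\cong\P^1$ be induced by the ruling. We may count only subschemes $Z$ fixed by $T=T_1\times T_2$. The only curves of $Z$ not contracted by $\varpi$ are $D_0$ and $D_\infty$. The two normal weights of $T$ along each of these are independent, so $Z$ generically agrees there with $Z_{\alpha\delta}=\alpha D_0\cup\delta D_\infty$ for some partitions $\alpha,\delta$. Then $Z$ corresponds to a quotient of $I_{Z_{\alpha\delta}}$ with proper support in finitely many fibres of $\varpi$.

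For fixed $\alpha,\delta$ we can drop the condition that this quotient be $T$-fixed, without changing the Euler characteristic. The quotient is a direct sum of contributions from individual fibres. The completion of $Y_k$ along each fibre is that of a toric threefold in which $Z_{\alpha\delta}$ is monomial, because the local models of $S_0$ are $\C\times\P^1$ and the resolution of $(\C\times\P^1)/\pm$. So section \ref{vertex} computes each contribution. Apart from a power of $M(p)$ and the common factor
\[
u=p^{-\frac12(\|\alpha^t\|^2+\|\delta^t\|^2)},
\]
a general fibre contributes $\mathsf G_{\alpha\delta}$ and the $i$th singular fibre contributes $\mathsf H^i_{\alpha\delta}$.

In the fibre through $y_j$, the curve $L_j$ occurs with multiplicity one. At $y_j$ we use (\ref{orv}) with $\mu=\square$, together with the skew Cauchy identity
\[
\sum_\lambda s_{\lambda/\tau}(\mathbf a)s_\lambda(\mathbf b)=s_\tau(\mathbf b)\sum_\lambda s_\lambda(\mathbf a)s_\lambda(\mathbf b).
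\]
The edge $L_j$ gives a factor $p$ and its other vertex gives $M(p)/(1-p)$. Altogether the contribution of a general fibre is multiplied by
\[
\frac{p^{1/2}M(p)}{1-p}\Big(s_\square(p^{-\alpha^t-\rho})+x^hs_\square(p^{-\delta-\rho})\Big)=\frac{p\,M(p)}{(1-p)^2}\,w_{\alpha\delta}.
\]

The general fibres are parametrised by a curve of Euler characteristic $-2-k$. By the usual formula for symmetric products \cite[Lemma 32]{BK}, their joint contribution is that of one fibre raised to this power. So $u$ occurs to the total power $2$ and $\mathsf G_{\alpha\delta}$ to the total power $-2$. Finally, (\ref{edge}) gives $p^{\chi(\O_{Z_{\alpha\delta}})}u^2=p^{2c(\alpha)+2c(\delta)}$, and we obtain the summand of definition \ref{defE}.
\end{proof}

\begin{lemma}\label{basis}
A series $f$ lies in $\M_d$ if and only if $f=\sum_{j=0}^dc_j\E_{d-j}$, where
\[
c_j=f^{(j)}-\sum_{i<j}c_i\,\E_{d-i}^{(j-i)}.
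\]
\end{lemma}
\begin{proof}
By lemma \ref{count} and \ref{review}(d), the Euler characteristics of the spaces $P=P_n(Y_k,\gamma+\sum L_j)$ have generating series $\widetilde\E_k$, up to a non-zero scalar. Apply lemma \ref{sign} to $T_2$. It gives $e(P,\nu)=\pm(-1)^{n+\gamma\cdot F}e(P)$, where the first sign is independent of $\gamma$ and $n$. By lemma \ref{invariantcurves} we may apply lemma \ref{module} to $T_1$, with $d=k$. Hence $\widetilde\E_k\in\M_k$, and so $\E_k\in\M_k$.

Write $\E_k=\sum_{j\leq k}a_{kj}\mathcal Z_j^*$ with $a_{kj}\in R_{k-j}$. The degree zero part of this equation is $1=a_{kk}(\mathcal Z_k^*)^{(0)}$, so $a_{kk}$ is a unit of $R_0$. The system is triangular, and therefore $\M_d=\sum_{j=0}^dR_j\E_{d-j}$. Since $\E_k^{(0)}=1$, comparing the terms of degrees $0,\ldots,d$ in $f=\sum c_j\E_{d-j}$ gives the recursion.
\end{proof}

Membership of $\M_d$ is thus a linear condition on the coefficients. In the presence of an extra variable $v$, it can be tested on the coefficient of each power of $v$.

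\subsection{The Weighted Invariants}
\begin{proof}[Proof of theorem \ref{thmD}]
Apply lemma \ref{module} to $\pr_1:X\to S\cong S_1$. On the coset $dC_1+rC_3+\iota_*H_2(S,\Z)$ we have $d(\beta)=d$. By \ref{review}(d), the coefficient of each $Q_3^r$ in $Z_d^*$ lies in $\M_d$. The theorem now follows from lemma \ref{basis}.
\end{proof}

\subsection{Calculation for the Class $\bullet\sigma+(0,\bullet,\bullet)$}
\begin{proof}[Proof of theorem \ref{thmA}]
The splitting in section \ref{cycles} and the multiplicativity of $\nu$ give
\[
\uZ_0=\widehat U\,\widehat U',\qquad Z_0=U\,U'.
\]
Here $\widehat U$ and $U$ are the unweighted and weighted series of subschemes supported on $S_1$, while $\widehat U'$ and $U'$ are units of degree zero. By section \ref{formal}, the first two series can be computed on $K_S$, using subschemes supported on the zero section. Lemma \ref{sign}, applied to the scaling of the fibres, gives $U^*=\widehat U$.

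Theorem \ref{thmD} says that $Z_0^*$ is a degree zero multiple of $\E_0$. Hence the same holds for $U^*=\widehat U$ and for $\uZ_0$. The degree zero parts of $\uZ_0$ and $Z_0^*$ are both $\uZ_{(0,\bullet,\bullet)}$ by \cite{Bryan}, and $\E_0^{(0)}=1$.
\end{proof}

\subsection{Calculation for the Class $\bullet\sigma+(1,\bullet,\bullet)$}\label{classone}
The curves of class $(1,\bullet,\bullet)$ in $X$ leave the neighbourhood of $S_1$ on which $\C^*$ acts. We therefore realise the series of lemma \ref{split} in another threefold, where they are attached to rational curves along which the action extends.

\begin{lemma}\label{auxiliary}
For every $t\in\P^1$ we have $\overline\varphi_t\in\M_1$. If $\pi^{-1}(t)$ is nodal, then also $\varphi(n_t)\in\M_1$.
\end{lemma}
\begin{proof}
\textit{Step 1: The threefold.}
Identify the base $\P^1/\pm$ of the elliptic fibration of $S_0$ with $\P^1$ so that the fibre $2D_0+\sum A_i$ lies over $t$, and the other singular fibre lies over a regular value of $\pi$. The fibre product $S\times_{\P^1}S_0$ is an anticanonical divisor in $S\times S_0$. It has trivial dualising sheaf and $H^1(\O)=0$.

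If $\pi^{-1}(t)$ is smooth, then so is the fibre product. We call it $X_t$ and set $\mathcal E=0$. Otherwise it is singular exactly along $\{n_t\}\times D_0$, with local equations $z_1z_2=z_3^2$ or $z_1z_2=z_3^2z_4$. Blowing up this curve, which has ideal $(z_1,z_2,z_3)$, gives a smooth crepant resolution. We call it $X_t$ and let $\mathcal E$ be its exceptional divisor.

In both cases $X_t$ is a projective Calabi-Yau threefold, and the preimage of $\zeta_1$ is a copy of $S$. Let $V$ be the Donaldson-Thomas series of $X_t$ over the classes $\beta$ whose image in $S_0$ lies in $A_1+\Z\zeta_1$, recorded by $x^{\gamma(\beta)}v^{-\beta\cdot\mathcal E}p^n$. We let $*$ fix $v$. If $\beta$ has image $A_1+b\zeta_1$, then $\beta\cdot S=1-b$ and $\gamma(\beta)\cdot F=b$, so $d(\beta)=1$. By lemma \ref{module} and \ref{review}(d) we have $V^*\in\M_1$.

\smallskip
\textit{Step 2: Removing the disjoint part.}
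Let $K\subset X_t$ be the preimage of $\zeta_1\cup A_1$. The intersection form on $\zeta_1,A_1$ is negative definite, so $A_1+b\zeta_1$ is the only effective divisor in its class. Every subscheme counted by $V$ is therefore the disjoint union of one supported on $K$ and one supported on fibres of $X_t\to S_0$ away from $K$. The weighted series of the latter is a unit of degree zero. So the weighted series $V_K$ of the former satisfies $V_K^*\in\M_1$.

\smallskip
\textit{Step 3: Localisation.}
Let $S_0^\circ$ be the minimal resolution of $(\C\times\P^1)/\pm$, and construct $X_t^\circ$ from it as we constructed $X_t$ from $S_0$. The exponential map $\C\to E$, centred at the $2$-torsion point under $\zeta_1$, identifies the completions of $X_t^\circ$ and $X_t$ along $K$. So $V_K$ can be computed on $X_t^\circ$. Scaling $\C$ gives a $\C^*$-action on $X_t^\circ$ over $S$, which scales the $3$-form with weight one. In $S_0^\circ$ it fixes $\zeta_1$ pointwise, and its only other fixed point on $A_1$ is $a=A_1\cap D_0$.

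A fixed subscheme $Z$ counted by $V_K$ has exactly one component dominating $A_1$, and it has multiplicity one. By invariance this component is the strict transform $C_y$ of $\{y\}\times A_1$, for some $y\in\pi^{-1}(t)$. Near $S$ it is the fibre of $K_S$ over $y$. The sheaf $I_{C_y}/I_Z$ is the direct sum of a fixed quotient supported on $S$ and a fixed quotient supported over $a$.

By lemma \ref{sign}, the Behrend function at $Z$ is $(-1)^{n+\gamma\cdot F}$ times a sign which depends only on $C_y$ and the curves over $a$. The substitution $*$ removes the first factor. Hence
\[
V_K^*=\int_{y\in\pi^{-1}(t)}\varphi(y)\,\theta(y)\,de,
\]
where $\theta(y)$ is $\pm p\,v^{-C_y\cdot\mathcal E}$ times the signed count of the fixed quotients of $I_{C_y}$ supported over $a$. The only monomials $x^\gamma$ in $\theta(y)$ are powers of $q=x^F$.

Translations by $J_t$ act on the completion of $X_t^\circ$ along the fibre over $t$. They commute with $\C^*$ and preserve $\mathcal E$. So $\theta(y)$ has a constant value $\theta$ on $J_t$. Writing $\theta'=\theta(n_t)$ in the nodal case, and $\theta'=0$ otherwise, we get
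\begin{equation}\label{relation}
\theta\,\overline\varphi_t+\theta'\,\varphi(n_t)\in\M_1.
\end{equation}

\smallskip
\textit{Step 4: Separating the two terms.}
In the smooth case $\theta$ is a unit of $R_0$, and we are done. In the nodal case, $C_y\cdot\mathcal E$ is $0$ for $y\in J_t$ and $1$ for $y=n_t$. The curves over $a$ which contribute at $q=0$ are contracted by the blow-up, so they carry positive powers of $v$. Therefore
\[
\theta|_{q=0}=\theta_0+O(v),\qquad\theta'|_{q=0}=\theta'_{0}\,v^{-1}+O(1),
\]
with $\theta_0,\theta_0'\in\mathbb Q(\!(p)\!)$ non-zero. The series $\overline\varphi_t$ and $\varphi(n_t)$ do not involve $v$. So the coefficients of $v^{-1}$ and $v^0$ in (\ref{relation}) are two linear combinations of them which lie in $\M_1$. The matrix of these combinations has entries in $\mathbb Q(\!(p)\!)[\![q]\!]\subset R_0$, and its determinant at $q=0$ is $\pm\theta_0\theta_0'$. It is invertible, which proves the lemma.
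\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}]
Lemmas \ref{split} and \ref{auxiliary} give $\uZ_{1,t}\in\M_1$ for every $t$. By lemma \ref{basis}, this says that $f=\uZ_{1,t}$ satisfies
\[
f=f^{(0)}\E_1+\big(f^{(1)}-f^{(0)}\E_1^{(1)}\big)\E_0.
\]
In each curve class the powers of $p$ are bounded below independently of $t$. So each coefficient of this identity is a finite linear relation between constructible functions of $t$. Integrating over $\P^1$ gives the same identity for $f=\uZ_1$, whose degree zero part is $\uZ_{(1,\bullet,\bullet)}$.
\end{proof}

\section{Appendix}

\subsection{Connected Invariants}
\begin{proof}[Proof of corollary \ref{corC}]
Dividing the formula of theorem \ref{thmB} by that of theorem \ref{thmA} gives
\[
\frac{\uZ_1}{\uZ_0}=\Phi\,\frac{\E_1}{\E_0}+\frac{\uZ_1^{(1)}-\uZ_{(1,\bullet,\bullet)}\E_1^{(1)}}{\uZ_{(0,\bullet,\bullet)}}.
\]
The last term is homogeneous of degree one. For the weighted series use theorem \ref{thmD} with $d=1$ in the same way, noting that $(Z_1^*)^{(0)}=-\uZ_{(1,\bullet,\bullet)}$ by \cite{Bryan}.
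\end{proof}

\subsection{The Sign Rule for $b=d_1=1$}\label{failure}
The following comparison of known results is not used above. It shows that $b=1$ cannot be included in the sign rule of corollary \ref{corC}.

Put $\psi_g=(p^{1/2}-p^{-1/2})^{2g-2}$. By \cite[Table 1]{Leigh}, the connected unweighted series for the classes $\sigma+(1,1,d_3)$ is
\[
(12\psi_0+2\psi_1)(1+Q_3^4)+(48\psi_0+44\psi_1)(Q_3+Q_3^3)+(216\psi_0+108\psi_1+24\psi_2)Q_3^2.
\]
Its value at $Q_3=-1$ is $144\psi_0+24\psi_1+24\psi_2$.

Suppose that the sign rule held in these classes. By the GW/DT correspondence \cite{Pardon} and the conifold transition formula \cite{LR}, this value would be, up to sign, the connected series of the Schoen threefold in the class of a section plus one elliptic fibre of each kind. By the Igusa cusp form formula for that threefold \cite{OP}, the latter series is the coefficient of $q_1q_2$ in
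\[
\psi_0\prod_{m>0}(1-q_1^m)^{12}(1-q_2^m)^{12}\prod_{\substack{i,j\geq0\\(i,j)\neq(0,0)}}\prod_{k\in\Z}(1-q_1^iq_2^jp^k)^{-a(4ij-k^2)}.
\]
Here the $a(m)$ are the coefficients of the elliptic genus of a K3 surface, so $a(-1)=2$, $a(0)=20$, $a(3)=-128$ and $a(4)=216$. The coefficient in question is $144\psi_0+24\psi_2$, which differs from the value above by $24\psi_1$.

\end{document}
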